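\documentclass{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Ribbon graphs and BV characteristic classes]{Ordinary ribbon graphs and the characteristic classes of Batalin-Vilkovisky geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Feynman transform of Barannikov's modular operad $\mathbb{S}[t]$ computes the homology of Kontsevich's compactification of the moduli space of curves. I show that its singular graphs can be discarded. In every degree in which ordinary ribbon graphs exist, the homology is computed by the combinations of ordinary graphs annihilated by the contraction of loops. As an application, every homology class of degree at most $2g$ is a Taylor coefficient of the characteristic class of a family of solutions to the quantum master equation. For cyclic $A_\infty$-algebras such Taylor coefficients span a space of non-tautological classes whose dimension grows at least exponentially with the genus.
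\end{abstract}
\maketitle

\section{Introduction.}

The ribbon graph complex computes the homology with closed supports of the moduli space $\M_{g,n}$. In order to describe a compact space, the quotient $\Mb'_{g,n}$ of the Deligne-Mumford compactification, Kontsevich \cite{K1} added graphs whose vertices may have several branches and a genus defect. Barannikov \cite{B} identified the enlarged complex with the Feynman transform of a modular operad $\mathbb{S}[t]$. He showed that solutions to the noncommutative quantum master equation give homology classes of this complex, and that so do the Taylor coefficients of families of solutions. Two questions are left open by this construction. What do the singular graphs, which correspond to the quantum corrections in the master equation, contribute to the homology? And which classes are obtained?

In this note I answer the first question. Ordinary ribbon graphs occur in the degrees $d\geq 2g-1$. I show that in all these degrees the homology of $\Mb'_{g,n}$ is computed by the ordinary ribbon graphs alone, subject to the single linear equation $\Delta z=0$, where $\Delta$ is the contraction of loops. This is Theorem \ref{thm1} from Section \ref{sec:reduction}. In particular a cohomology class of $\M_{g,n}$ extends to $\Mb'_{g,n}$ if and only if it has a representative which needs no correction terms at all. This applies to every class that comes from the Deligne-Mumford space.

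On the second question I show that, for an arbitrary modular operad, every class represented by graphs with at most two vertices is a Taylor coefficient of a family, see Theorem \ref{thm2}. Together with the reduction to ordinary graphs this realizes the whole homology of $\Mb'_{g,n}/\mathbb{S}_n$ in degrees $d\leq 2g$. It also shows that families of cyclic $A_\infty$-algebras have exponentially many non-tautological characteristic classes, see Theorems \ref{thm3} and \ref{thm4}. By contrast, the classes of the one-dimensional algebras from \cite{K3} are tautological \cite{I}, \cite{Mo1}. My answer to the second question is partial. I do not determine the span of the characteristic classes in degrees above $2g$, and I do not decide whether the class of a single finite-dimensional algebra is always tautological.

The extension of ribbon graph cycles to the compactification was studied by Hamilton \cite{H1}, \cite{H2}, by means of an obstruction theory for the master equation. The splitting of the differential of an arc complex into two anticommuting parts appears in Penner \cite{P}. The main step here is a vanishing theorem for one of these parts. It concerns the quotient by the mapping class group of a complex of non-separating arcs. Such complexes are highly connected before passing to the quotient \cite{Har}, but this says nothing directly about the quotient, since the stabilizers are infinite. Related connectivity results for a different compactification are proved in \cite{BE}, and a tropical analog of discarding the singular graphs is in \cite{CGP}.

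Sections \ref{sec:graphs} and \ref{sec:chords} introduce the complexes. The vanishing theorem is proved in Sections \ref{sec:trees} and \ref{sec:acyclic}, and Theorem \ref{thm1} is deduced from it in Section \ref{sec:reduction}. Sections \ref{sec:families} and \ref{sec:classes} are devoted to characteristic classes.

Notations: $k$ is a field of characteristic zero, and homology has coefficients in $k$ unless stated otherwise. I assume that $n\geq 1$ and $2g-2+n>0$. The chains of a simplicial complex are graded by the number of vertices of a simplex, the empty simplex being included in degree zero.

\section{Stable ribbon graphs.}\label{sec:graphs}

It is convenient to describe stable ribbon graphs by the dual systems of arcs. Let $S$ be a compact connected oriented surface of genus $g$ with $n$ numbered boundary circles. An \emph{arc system} is a finite set of disjoint arcs with ends on $\partial S$, none of which cuts off a disc and no two of which are parallel. It is \emph{full} if it meets every boundary circle. Arc systems are considered up to orientation preserving homeomorphisms of $S$ which preserve the numbering.

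Full arc systems are the same as stable ribbon graphs of genus $g$ with $n$ numbered faces. The arcs are the edges. The pieces obtained by cutting $S$ along the arcs are the vertices. The boundary circles of a piece are the cyclically ordered subsets of flags at the vertex, and the genus of the piece is the genus defect. Contracting an edge means deleting an arc. An arc is a \emph{loop} if it has the same piece on both sides. The graph is \emph{ordinary} if all pieces are discs.

Let $C$ be the vector space spanned by the full arc systems with an ordering of the arcs, where a permutation of the arcs acts by its sign. A system of $E$ arcs has degree $d=E-n$. The differential is the alternating sum of the deletions of arcs, the terms which are not full being omitted. The space $\Mb'_{g,n}\times\mathbb{R}^n_{>0}$ is a union of orbicells indexed by stable ribbon graphs, and $\M_{g,n}\times\mathbb{R}^n_{>0}$ is the union of the cells of ordinary graphs, see \cite{K1}, \cite{L1}, \cite{Z}, \cite{Mo2}. Hence
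\begin{equation*}
H_d(C)=H_d(\Mb'_{g,n}).
\end{equation*}
By \cite[Theorem 2]{B}, the direct summand of $C$ which computes the homology of $\Mb'_{g,n}/\mathbb{S}_n$ is, up to a shift, the dual of the corresponding component of the Feynman transform of $\mathbb{S}[t]$.

Write the differential as $\partial+\Delta$, where $\Delta$ deletes the loops and $\partial$ deletes the other arcs. The operator $\Delta$ preserves the number of vertices and $\partial$ lowers it by one, so these are anticommuting differentials. If the pieces are $S_1,\ldots,S_r$, then additivity of the Euler characteristic gives
\begin{equation}\label{degree}
d=2g-2+\sum_v\chi(S_v)\leq 2g-2+r,
\end{equation}
with equality exactly for the ordinary graphs.

Let $C^0\subset C$ be the span of the ordinary graphs. It is preserved by $\partial$. The complex $(C^0,\partial)$ is the quotient of $C$ by the remaining graphs, and
\begin{equation*}
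H_d(C^0,\partial)=H^{6g-6+2n-d}(\M_{g,n}).
\end{equation*}
I put
\begin{equation*}
U=\{z\in C^0\mid \Delta z=0\}.
\end{equation*}
Since $\partial$ and $\Delta$ anticommute, $U$ is a subcomplex of $C$. The cycles of $U$ are the cycles of $C$ which involve only ordinary graphs.

\section{Chord diagrams.}\label{sec:chords}

The loops at one vertex form a chord diagram. Let $M$ be a closed oriented one-dimensional manifold with a finite set of marked points. A circle of $M$ is \emph{marked} if it contains a marked point. A \emph{chord} is an unordered pair of distinct unmarked points, called its ends. A \emph{diagram} is a finite set $\rho$ of chords with pairwise distinct ends. Let $M_\rho$ be the result of the oriented surgery on $M$ along all chords of $\rho$, and let $i(\rho)$ be the number of circles of $M_\rho$. I shall use two properties of this function.

\begin{itemize}
\item[(a)] Adding a chord to $\rho$ increases $i(\rho)$ by one if its ends lie on the same circle of $M_\rho$, and decreases it by one otherwise.
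\item[(b)] Let $x,y\in\rho$. Suppose that the ends of $x$ bound an interval of $M$ which contains one end of $y$ and no other ends of $\rho$. Then $i(\rho)=i(\rho\setminus\{x,y\})$.
\end{itemize}
Indeed, in (b) the surgery along $x$ splits off a circle which carries one end of $y$, and the surgery along $y$ joins this circle to another one.

By (a), the number $|\rho|+i(\rho)$ does not decrease when a chord is added, and it has the parity of $i(\emptyset)$. Fix an integer $c$ of this parity. Consider the diagrams which satisfy
\begin{equation}\label{bound}
|\rho|+i(\rho)\leq c
\end{equation}
and have at least one end on each unmarked circle. They are taken up to orientation preserving homeomorphisms of $M$ which fix the marked points and preserve each circle. Let $K(M,c)$ be the complex spanned by these diagrams with an ordering of the chords, where permutations again act by the sign. The degree is $|\rho|$. The differential is the alternating sum of the deletions of chords, and a term is omitted if an unmarked circle loses all its ends. The degree of a diagram is at most $c-1$.

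\begin{proposition}\label{prop:vanishing}
If $M$ has at least one marked point, then $H_j(K(M,c))=0$ for $j<c-1$.
\end{proposition}

The proof occupies the next two sections. I first forget the homeomorphisms, and embed any finite set of chords into a larger one for which the vanishing can be seen by induction. I then return to the quotient by means of Ramsey's theorem.

\section{Trees of chords.}\label{sec:trees}

In this Section all circles of $M$ are marked and $c\geq i(\emptyset)$. For a diagram $X$ denote by $\Sigma(X)$ the simplicial complex formed by the subsets $\rho\subset X$ which satisfy (\ref{bound}).

\begin{lemma}\label{lem:tree}
For every diagram $X$ there are a diagram $T\supset X$ and a simplicial complex $Y$ with
\begin{equation*}
\Sigma(X)\subset Y\subset\Sigma(T),
\end{equation*}
such that $H_j(Y)=0$ for $j<c-1$, with coefficients in any field.
\end{lemma}

After enlarging $X$, I may assume that $M$ becomes connected when the chords of $X$ are attached to it as edges.

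\subsection{The tree.}
The chords of $T$ will be the vertices of a tree. This tree consists of a path, called the spine, and, for each $x\in X$, of a path
\begin{equation*}
x=x_0,\ x_1,\ \ldots,\ x_c,\ x_{c+1},
\end{equation*}
called a leg, whose last vertex is joined to a vertex $s_x$ of the spine. The vertices $s_x$ are at mutual distances at least $c$. The chords $x_0$ and $x_{c+1}$ are called long, and all the others are called short. The chords are placed on $M$ so that the following holds.

\begin{itemize}
\item[($*$)] The ends of a short chord bound an interval which contains exactly one end of each of its neighbours in the tree, and no other ends of $T$.
\end{itemize}

To do this, realize a path $y_1,y_2,\ldots$ of short chords inside a small interval by putting their ends in the order $y_1y_2y_1y_3y_2y_4y_3\ldots$ Each $y_p$ then spans a segment which is not spanned by the other chords of the path. Place the path $x_1,\ldots,x_c$ near an end of $x$, with this end in the segment of $x_1$. Place the spine in a separate small interval. Finally put the ends of $x_{c+1}$ in the segments of $x_c$ and $s_x$.

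A subtree with at most $c$ vertices contains at most one long chord. If it contains $x\in X$, then it is an initial segment $x_0,\ldots,x_{p-1}$ of the leg of $x$.

\subsection{The complex $Y$.}
Regard a subset $\rho\subset T$ with $|\rho|\leq c$ as a subforest. Let $o(\rho)$ be the set of those $x\in X\cap\rho$ whose component in $\rho$ has an odd number of vertices. Let $\lambda(\rho)$ be the number of vertices left uncovered by a maximum matching of the union of the components of $\rho$ disjoint from $X$. Recall that the number of uncovered vertices of a forest changes by $\pm1$ when a vertex is deleted, and does not change when a leaf is deleted together with its neighbour.

Let $R\subset X$, and let $T'\subset T$ be a subtree disjoint from $R$. For $\rho\subset T'$ with $|\rho|\leq c$ put
\begin{equation*}
e_R(\rho)=|\rho|+i(R\cup o(\rho))+\lambda(\rho).
\end{equation*}
This function does not increase when a vertex is deleted. For a vertex in a component disjoint from $X$ this has just been recalled. Deleting $x_q$ from a component $x_0,\ldots,x_{p-1}$ leaves an initial segment with $q$ vertices and a path with $p-1-q$ vertices. If $p-q$ is even, then $o(\rho)$ is unchanged and $\lambda$ increases by one. If $p-q$ is odd, then $\lambda$ is unchanged and $o(\rho)$ gains or loses $x$, so that (a) applies. Thus for $c'\leq c$ the subsets with $e_R(\rho)\leq c'$ form a simplicial complex $Y(R,T',c')$. I put $Y=Y(\emptyset,T,c)$.

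For $\rho\subset X$ one has $o(\rho)=\rho$ and $\lambda(\rho)=0$, hence $\Sigma(X)\subset Y$. The inclusion $Y\subset\Sigma(T)$ follows from the inequality
\begin{equation*}
i(\rho)\leq i(o(\rho))+\lambda(\rho).
\end{equation*}
To prove it, notice that a component with at least two vertices has a short leaf. By ($*$) and (b), deleting this leaf and its neighbour does not change $i(\rho)$. It does not change $o(\rho)$ or $\lambda(\rho)$ either. So one may assume that all components are single vertices. Then $\rho$ is obtained from $o(\rho)$ by adding $\lambda(\rho)$ chords, and the inequality follows from (a).

\subsection{Pruning.}
Let $v$ be a leaf of $T'$ with neighbour $w$. Suppose that
\begin{equation}\label{prune}
e_R(\rho\cup w)=e_R(\rho)\quad\text{whenever } v\in\rho,\ w\notin\rho,\ |\rho|<c.
\end{equation}
Then the link of $v$ in $Y(R,T',c')$ is void or a cone with apex $w$, so deleting $v$ from $T'$ does not change the homology. Condition (\ref{prune}) holds if $v$ is at distance at least $c$ from $X\cap T'$, because in this case adding $w$ preserves $o(\rho)$ and lowers $\lambda(\rho)$ by one.

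For $B\subset X$ let $T_B$ be the union of the spine and the legs of the elements of $B$. By the previous remark, every subtree $T'\supset T_B$ with $T'\cap X=B$ can be pruned to $T_B$ without changing the homology. Similarly, $T_\emptyset$ can be pruned to one vertex.

\subsection{The induction.}
For disjoint subsets $R,B\subset X$ let $\kappa(R,B)$ be the number of connected components of the graph obtained by attaching the chords of $B$ to $M_R$ as edges. I claim that for $c'\leq c$ with $c'\equiv i(R)\bmod 2$
\begin{equation}\label{claim}
H_j(Y(R,T_B,c'))=0\quad\text{for } j<c'-\kappa(R,B).
\end{equation}
Since $\kappa(\emptyset,X)=1$, this implies Lemma \ref{lem:tree}. The proof is by induction on $|B|$. Its division into cases is that of the quasi-tree expansion of \cite{CKS}.

If $B$ is empty, prune the spine to one vertex $v$. Then $e_R(\emptyset)=i(R)$ and $e_R(\{v\})=i(R)+2$. The homology is zero unless $c'=i(R)=\kappa(R,\emptyset)$, and in that case it lies in degree zero. This agrees with (\ref{claim}).

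Now let $x\in B$ and $B'=B\setminus x$. Put
\begin{equation*}
\kappa=\kappa(R,B),\qquad\kappa_0=\kappa(R,B'),\qquad\kappa_1=\kappa(R\cup x,B').
\end{equation*}
Contract the edge $x$ in the graph $M_R\cup B$ to a four-valent vertex. The two oriented smoothings of this vertex are the graphs $M_R\cup B'$ and $M_{R\cup x}\cup B'$. Hence each of $\kappa_0,\kappa_1$ equals $\kappa$ or $\kappa+1$. If a smoothing has $\kappa+1$ components, then its two strands lie on different circles after the surgery along any subset of $B'$, and passing to the other smoothing joins these circles. Therefore, for all $O\subset B'$,
\begin{align}
i(R\cup O\cup x)&=i(R\cup O)-1\quad\text{if }\kappa_0=\kappa+1,\label{merge}\\
i(R\cup O\cup x)&=i(R\cup O)+1\quad\text{if }\kappa_1=\kappa+1.\label{split}
\end{align}
In particular these two possibilities exclude each other, and there are three cases.

\emph{Case $\kappa_0=\kappa+1$.} Let $x\notin\rho$ and $|\rho|<c$. Let $p\geq0$ be the number of vertices in the component of $x_1$ in $\rho$. If $p$ is odd, adding $x$ lowers $\lambda$ by one and preserves $o(\rho)$. If $p$ is even, it preserves $\lambda$ and adds $x$ to $o(\rho)$. By (\ref{merge}), $e_R(\rho\cup x)=e_R(\rho)$ in both cases. The complex is void or a cone with apex $x$, and has no homology.

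\emph{Case $\kappa_1=\kappa+1$.} By (\ref{split}), the component of $x$ contributes to $i(R\cup o(\rho))$ exactly what a path with the same number of vertices contributes to $\lambda$. Hence (\ref{prune}) holds for $v=x$ and $w=x_1$. Delete $x$ and prune to $T_{B'}$. Since $\kappa_0=\kappa$, the claim follows by induction.

\emph{Case $\kappa_0=\kappa_1=\kappa$.} Filter the chain complex by the number $p$ of vertices in the component of $x$, with $p=0$ if $x\notin\rho$. A simplex with a given $p$ has the form $\rho=\{x_0,\ldots,x_{p-1}\}\cup\rho'$, where $\rho'$ lies in the subtree $T^p=T_B\setminus\{x_0,\ldots,x_p\}$. Put $R_p=R$ for even $p$ and $R_p=R\cup x$ for odd $p$. Then $e_R(\rho)=p+e_{R_p}(\rho')$. So the $p$-th graded piece is the chain complex of $Y(R_p,T^p,c'-p)$, shifted up by $p$. One has $c'-p\equiv i(R_p)\bmod 2$, and $T^p$ can be pruned to $T_{B'}$. By induction this piece has no homology in degrees below $p+(c'-p)-\kappa=c'-\kappa$.

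This proves (\ref{claim}) and Lemma \ref{lem:tree}.

\section{Acyclicity of the complex of chord diagrams.}\label{sec:acyclic}

Here I prove Proposition \ref{prop:vanishing}, by induction on the number of unmarked circles. If $c<i(\emptyset)$, the complex is zero and there is nothing to prove.

\subsection{All circles are marked.}
In this case the diagrams have no automorphisms, and $K(M,c)$ is obtained from a finite complex of free abelian groups with a basis given by the types of diagrams. It is therefore enough to show that the cohomology of this complex with coefficients in $\mathbb{F}_2$ vanishes in degrees $j<c-1$. Let $\phi$ be a cocycle of degree $j$.

The marked points divide $M$ into intervals. Choose $N$ points, called sites, in each interval. For every pair of distinct sites choose a chord with ends very close to these sites, all the ends being distinct. Let $X$ be the resulting diagram, and let $T$ and $Y$ be given by Lemma \ref{lem:tree}. Sending a simplex of $\Sigma(T)$ to its type is a chain map. The pullback of $\phi$ to $Y$ is a coboundary. Hence so is its pullback to $\Sigma(X)$, and I write the latter as $\delta\psi$.

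Consider the simplices of $\Sigma(X)$ whose ends are close to pairwise distinct sites. Such a simplex is determined by its type and by the set of sites that it occupies. For each of the finitely many types with $j-1$ chords, the cochain $\psi$ colours the corresponding sets of sites in two colours. By the product Ramsey theorem \cite{GRS}, if $N$ is large enough in terms of $M$ and $j$, one can select $2j$ sites in each interval so that on the selected sites the colour depends only on the type. This defines a cochain $\bar\psi$ on the types. Every type with $j$ chords can be realized on the selected sites, and therefore $\phi=\delta\bar\psi$.

\subsection{Unmarked circles.}
Let $Z$ be an unmarked circle, and write $K=K(M,c)$. The ends of a diagram divide $Z$ into gaps. Let $K^{gap}$ be the complex of diagrams with a distinguished gap on $Z$. Let $K^{end}$ be the complex of diagrams with a distinguished end on $Z$, in which the chord of this end is never deleted. There is a sequence of complexes
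\begin{equation}\label{circle}
0\to K\to K^{end}\to K^{gap}\to K\to0 .
\end{equation}
The first map is the sum over all ends on $Z$. The second sends an end to the following gap minus the preceding gap. It is a chain map because these two gaps merge when the chord of the distinguished end is deleted. The third map forgets the gap. For a fixed diagram, (\ref{circle}) is the exact sequence formed by the cellular chains of the circle $Z$ and its two homology groups. It stays exact after taking coinvariants under the finite automorphism group of the diagram. Thus (\ref{circle}) is exact.

Let $M^*$ be the manifold $M$ with an additional marked point on $Z$. Separating the diagrams which miss $Z$ gives
\begin{equation*}
K^{gap}=K(M^*,c)/K(M\setminus Z,c-1).
\end{equation*}
Both $M^*$ and $M\setminus Z$ have a marked point and have fewer unmarked circles than $M$. By induction $H_j(K^{gap})=0$ for $j<c-1$.

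The complex $K^{end}$ is a direct sum over the types of the chord $x$ with the distinguished end. The summand of $x$ is $K(M_x,c-1)$ shifted up by one, where $M_x$ has two new marked points at the place of the surgery. Again there are fewer unmarked circles, so $H_j(K^{end})=0$ for $j<c-1$.

Let $I$ be the image of the middle map in (\ref{circle}). For $j<c-1$ the two long exact sequences give injections
\begin{equation*}
H_j(K)\hookrightarrow H_{j-1}(I)\hookrightarrow H_{j-2}(K).
\end{equation*}
Induction on $j$ completes the proof of Proposition \ref{prop:vanishing}.

\section{Reduction to ordinary ribbon graphs.}\label{sec:reduction}

Let $C_{(r)}\subset C$ be the span of the graphs with $r$ vertices. By (\ref{degree}), it lies in degrees at most $2g-2+r$. Its part of degree $2g-2+r$ is spanned by the ordinary graphs, and the $\Delta$-cycles of this degree form the space $U\cap C_{(r)}$.

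\begin{proposition}\label{prop:loops}
For $r\geq2$ the homology of $(C_{(r)},\Delta)$ is concentrated in degree $2g-2+r$.
\end{proposition}

\begin{proof}
The arcs which are not loops form an arc system $\sigma$, not necessarily full. Deleting a loop does not change $\sigma$, so the complex is a direct sum over the possible $\sigma$. Fix $\sigma$ and cut $S$ along it into pieces $S_1,\ldots,S_r$. Let $M_v$ be the boundary of $S_v$, with each side of an arc of $\sigma$ collapsed to a marked point. Since $S$ is connected and $r\geq2$, every $M_v$ has a marked point. The unmarked circles of the $M_v$ are the boundary circles of $S$ which $\sigma$ does not meet.

To complete $\sigma$ by loops to a full system is to choose in each $S_v$ a family of disjoint arcs which has connected complement and meets every unmarked circle. Every such choice gives an arc system. Indeed, a disc obtained by cutting $S_v$ along a non-empty family has at least three sides coming from arcs, so no arc is trivial and no two are parallel.

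The ends of the family form a diagram $\rho$ on $M_v$. The complement has $i(\rho)$ boundary circles, and its genus $h$ satisfies
\begin{equation*}
2h=c_v-|\rho|-i(\rho),\qquad c_v=2-\chi(S_v).
\end{equation*}
By the classification of surfaces, the family is determined by $\rho$ up to a homeomorphism of $S_v$, and it exists if and only if $h\geq0$. This is condition (\ref{bound}). Therefore the summand of $\sigma$ is, up to a shift and a sign character, the complex of coinvariants of
\begin{equation*}
\bigotimes_{v=1}^rK(M_v,c_v)
\end{equation*}
under the finite automorphism group of $\sigma$. By Proposition \ref{prop:vanishing} and the K\"unneth formula, its homology lies in the degree where $|\rho|=c_v-1$ for all $v$. This means that $h=0$ and $i(\rho)=1$ for all $v$, that is, the graph is ordinary.
\end{proof}

\begin{theorem}\label{thm1}
The inclusion $U\subset C$ induces isomorphisms
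\begin{equation*}
H_d(U)\simeq H_d(\Mb'_{g,n})\quad\text{for all } d\geq2g-1 .
\end{equation*}
Moreover, for every $r\geq1$, each homology class of $\Mb'_{g,n}$ of degree at most $2g-2+r$ is represented by a cycle whose graphs have at most $r$ vertices.
\end{theorem}

\begin{proof}
Filter $C/U$ by the number of vertices. The graded piece with $r$ vertices is the quotient of $(C_{(r)},\Delta)$ by its cycles of top degree. For $r\geq2$ it is acyclic, by Proposition \ref{prop:loops}. For $r=1$ it has no homology in degrees $d\geq2g-1$. Hence $H_d(C/U)=0$ for $d\geq2g-1$, which gives the first statement.

Similarly, by Proposition \ref{prop:loops}, the quotient of $C$ by the subcomplex of graphs with at most $r$ vertices has no homology in degrees $d\leq2g-2+r$. This gives the second statement.
\end{proof}

\begin{corollary}
A class $\alpha\in H^{6g-6+2n-d}(\M_{g,n})$ is the restriction of a class from $H_d(\Mb'_{g,n})$ if and only if it is represented by a combination $z$ of ordinary ribbon graphs with
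\begin{equation*}
\partial z=0,\qquad\Delta z=0 .
\end{equation*}
In particular such a representative exists whenever $\alpha$ is the restriction of a cohomology class of the Deligne-Mumford space $\Mb_{g,n}$.
\end{corollary}

\begin{proof}
For $d\leq2g-2$ the group in question is zero. For $d\geq2g-1$ apply Theorem \ref{thm1}. For the last statement use Poincar\'e duality on $\Mb_{g,n}$ and push the class forward to $\Mb'_{g,n}$.
\end{proof}

A priori an extension of a cycle $z_0\in C^0$ to the compactification requires a sequence of singular correction terms $z_1,z_2,\ldots$ with $\Delta z_p+\partial z_{p+1}=0$. The Corollary says that if such a sequence exists, then $z_0$ can be changed by a boundary so that all the corrections vanish.

\section{Families of solutions to the master equation.}\label{sec:families}

Let $\mathcal{P}$ be a twisted modular $\mathcal{K}$-operad with finite-dimensional components, in the terminology of \cite{GK}, \cite{B}. Denote by $\mathcal{G}$ the direct sum of the duals of the components without legs of its Feynman transform. This complex is spanned by the connected graphs with vertices decorated by $\mathcal{P}$, and its differential is the sum of the differential of $\mathcal{P}$ and the contraction of edges. Let $V$ be a finite-dimensional vector space in degree zero with a non-degenerate symmetric inner product, and put
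\begin{equation*}
F=\bigoplus_{p,b}\left(V^{\otimes p}\otimes\mathcal{P}((p,b))\right)^{\mathbb{S}_p}.
\end{equation*}

I recall the construction of characteristic classes in the form that I need. By \cite[Proposition 2]{B}, $F[1]$ is a differential graded Lie algebra. Its differential $D$ is the sum of the differential of $\mathcal{P}$ and the Batalin-Vilkovisky operator. Let $Q$ be the Chevalley-Eilenberg differential on $\Sym F$. For a graded commutative algebra $A$, an element $m\in(F\otimes A)_0$ satisfies the quantum master equation
\begin{equation}\label{qme}
Dm+\tfrac12\{m,m\}=0
\end{equation}
if and only if $Q\exp m=0$.

Contracting the tensor factors $V$ in pairs, in all possible ways, gives a chain map from $\Sym F$ to the complex of decorated graphs which are not necessarily connected. It sends $\Sym^rF$ to graphs with $r$ vertices. By the invariant theory of the orthogonal group, its restriction to the $O(V)$-invariants is bijective on the part with at most $\dim V$ edges. This is Kontsevich's argument \cite{K2}, which is carried out for stable ribbon graphs in \cite{H1}. Keeping only the connected graphs gives a chain map $\tau:\Sym F\to\mathcal{G}$. The characteristic class of a solution $m$ is the class of $\tau(\exp m)$. If $A=k[t_1,\ldots,t_N]$ is a free graded commutative algebra, I call $m$ a \emph{family}. The coefficients of the monomials in $\tau(\exp m)$ are the Taylor coefficients considered in \cite[Section 7]{B}.

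\begin{theorem}\label{thm2}
Let $z\in\mathcal{G}$ be a homogeneous cycle whose graphs have at most two vertices. Then for $\dim V$ large enough there is a family $m$ of solutions to (\ref{qme}), depending on finitely many odd parameters, such that the class of $z$ is a Taylor coefficient of the characteristic class of $m$.
\end{theorem}

\begin{proof}
Take $\dim V$ at least equal to the number of edges of the graphs in $z$. Then $z=\tau(\xi)$ for a homogeneous invariant $Q$-cycle $\xi=\xi_1+\xi_2$ with $\xi_r\in\Sym^rF$. The component $\xi_2$ is closed for the differential induced by $D$. By the K\"unneth formula, after subtracting from $\xi$ the $Q$-boundary of an element of $\Sym^2F$, I may assume that
\begin{equation*}
\xi_2=\sum_{\alpha=1}^{s}a_\alpha b_\alpha,\qquad Da_\alpha=Db_\alpha=0,
\end{equation*}
with homogeneous $a_\alpha,b_\alpha\in F$. This does not change the class of $\tau(\xi)$.

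Choose a finite set of variables of odd degrees,
\begin{equation*}
J=\{t',t''\}\sqcup J_0\sqcup J_1\sqcup\ldots\sqcup J_s,
\end{equation*}
with all the $J_\alpha$ non-empty. Let $\omega$ be the product of all the variables. For $1\leq\alpha\leq s$ let $u_\alpha$ be the product of $t'$ and the variables from $J_\alpha$, and let $w_\alpha$ be the product of the remaining variables. Every integer is the sum of a non-empty collection of odd integers. So the sets $J_1,\ldots,J_s$ can be chosen so that $\deg u_\alpha=-\deg a_\alpha$, and then $J_0$ can be chosen so that $\deg\omega=-\deg\xi$. It follows that $\deg w_\alpha=-\deg b_\alpha$.

All the $u_\alpha$ contain $t'$ and all the $w_\alpha$ contain $t''$. For $\alpha\neq\beta$ both $u_\alpha$ and $w_\beta$ contain the variables from $J_\alpha$. Hence
\begin{equation*}
u_\alpha u_\beta=w_\alpha w_\beta=0,\qquad u_\alpha w_\beta=\pm\delta_{\alpha\beta}\,\omega,
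\end{equation*}
and $\omega$ is annihilated by every variable. Put
\begin{equation*}
m=\sum_{\alpha=1}^s\left(a_\alpha u_\alpha\pm b_\alpha w_\alpha\right)+\xi_1\omega,
\end{equation*}
with the signs chosen so that $\frac12m^2=\xi_2\,\omega$. Then $m$ has degree zero, $m^3=0$, and
\begin{equation*}
\exp m=1+\sum_{\alpha=1}^s\left(a_\alpha u_\alpha\pm b_\alpha w_\alpha\right)+\xi\,\omega .
\end{equation*}
Every term is a $Q$-cycle, so $m$ is a solution to (\ref{qme}). The coefficient of $\omega$ in $\tau(\exp m)$ is $\tau(\xi)$, which is homologous to $z$.
\end{proof}

The parameter algebra in Theorem \ref{thm2} is free and has no differential, so the family is of the kind allowed in \cite{B}. I do not know whether the theorem holds for graphs with three vertices.

\section{Characteristic classes in the homology of moduli spaces.}\label{sec:classes}

\subsection{The operad $\mathbb{S}[t]$.}
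Take for $\mathcal{P}$ the $\mathcal{K}$-operad $\mathbb{S}_{\chi_0}[t]$ of \cite[Section 11]{B}, which is the twist of $\mathbb{S}[t]$ adapted to inner products of degree zero. Up to shifts, $\mathcal{G}$ is the direct sum of the complexes computing the homology of the spaces $\Mb'_{g,n}/\mathbb{S}_n$. Each of them is a direct summand of the corresponding complex $C$, and the projection preserves the number of vertices. Combining Theorem \ref{thm1} for $r=2$ with Theorem \ref{thm2} gives the following result.

\begin{theorem}\label{thm3}
For $d\leq2g$ every class in $H_d(\Mb'_{g,n}/\mathbb{S}_n)$ is a Taylor coefficient of the characteristic class of a family of finite-dimensional solutions to the quantum master equation for the operad $\mathbb{S}_{\chi_0}[t]$.
\end{theorem}

\subsection{Cyclic $A_\infty$-algebras.}
Now take for $\mathcal{P}$ the quotient of $\mathbb{S}_{\chi_0}[t]$ by its components with $b\geq1$. This is the twisted cyclic operad of associative algebras. The equation (\ref{qme}) becomes $\{m,m\}=0$, and its solutions are the cyclic $A_\infty$-structures. Their characteristic classes are those of \cite{K3}, \cite{HL}. For $n=1$ the corresponding summand of $\mathcal{G}$ is $(C^0,\partial)$.

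\begin{theorem}\label{thm4}
Let $g\geq2$. Every class in $H^{4g-4}(\M_{g,1})$ is a Taylor coefficient of the characteristic class of a family of finite-dimensional cyclic $A_\infty$-algebras. No non-zero class in this group is tautological, and its dimension grows at least exponentially with $g$.
\end{theorem}

\begin{proof}
The group $H^{4g-4}(\M_{g,1})$ is the homology of $(C^0,\partial)$ in degree $d=2g$. By (\ref{degree}), all ordinary graphs of this degree have two vertices, so Theorem \ref{thm2} applies. By Looijenga's theorem \cite{L2}, the tautological classes of $\M_{g,1}$ vanish in cohomological degrees greater than $2g-2$.

Let $\pi:\M_{g,1}\to\M_g$ be the universal curve and let $\psi$ be the first Chern class of its relative cotangent bundle. Since $\pi_*\psi=2g-2$, the map $\alpha\mapsto\psi\cdot\pi^*\alpha$ embeds $H^{4g-6}(\M_g)$ into $H^{4g-4}(\M_{g,1})$. By \cite[Theorem 1.1]{CGP}, the group $H^{4g-6}(\M_g)$ is non-zero for $g=3$, $g=5$ and $g\geq7$, and its dimension grows at least exponentially with $g$.
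\end{proof}

\end{document}
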